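\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Hk}{Hecke}
\newcommand{\V}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
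\newcommand{\Add}{\mathsf{Add}}
\newcommand{\one}{\mathbf 1}
\newcommand{\len}[1]{\lVert #1\rVert}
\newcommand{\pp}{\mathbin{\square}}
\newcommand{\bs}{\backslash}
\newcommand{\ul}{\underline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{Hecke categories are glued from their finite type pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tao and Travkin proved that the affine Hecke category is the monoidal colimit of its finite type subcategories. We strengthen this to a descent theorem: for any Coxeter system, a Hecke category is the same thing as a compatible family of finite type Hecke categories. The theorem holds in every cocomplete monoidal $\infty$-category, and at all parahoric levels at once. At Iwahori level, if mapping spaces are $m$-truncated, then the pieces of rank $\le m+2$ give a presentation and those of rank $\le m+3$ suffice for gluing. Both bounds are optimal. As an application, the flattening functor extends uniquely to complexes of extended affine type A Soergel bimodules, as conjectured by Elias.
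\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Gluing}
Let $(W,S)$ be a Coxeter system with $S$ finite. Let $\cP$ be the poset of subsets $M\subseteq S$ of \emph{finite type}, meaning that $W_M$ is finite. For the loop group $G$ of a simply-connected semisimple group, with standard parahoric subgroups $P_M$, Tao and Travkin~\cite{TT} proved that
\[
\mathcal D(P_\emptyset\bs G/P_\emptyset)\simeq\colim_{M\in\cP}\mathcal D(P_\emptyset\bs P_M/P_\emptyset)
\]
in monoidal stable $\infty$-categories. Li, Nadler, Varshavsky and Yun~\cite{LNVY} recently proved this formula for every presentable stable monoidal category with a suitable stratification by $W$. Their theorem covers Kac--Moody groups and all the usual sheaf theories.

In both theorems the large category is given at the outset, the level is Iwahori, and all of $\cP$ is used. This leaves three questions. Does every compatible family of finite type Hecke categories come from a large one? Is there a presentation at the other parahoric levels? How much of $\cP$ is needed for a given amount of coherence?

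Let $\V$ be a cocomplete monoidal $\infty$-category. Consider a family of objects $A(w)\in\V$, functorial for the Bruhat order, with a coherently associative and unital multiplication $A(u)\otimes A(v)\to A(u*v)$. Here $*$ is the Demazure product. The \emph{cell} of $A$ at $w$ is the arrow $\colim_{v\prec w}A(v)\to A(w)$. We call $A$ a \emph{Hecke system} if, whenever $\ell(uv)=\ell(u)+\ell(v)$, multiplication exhibits the cell at $uv$ as a cobase change of the pushout-product, over $A(e)$, of the cells at $u$ and $v$. The group $W$, its Hecke algebra and its Hecke categories are examples. There is also a parahoric version, in which $W$ is replaced by the category of all double cosets $W_I\bs W/W_J$ with $I,J\in\cP$. Our main result is Theorem~\ref{main}:

\begin{thm*}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Restriction is an equivalence
\[
\Hk(W)\xrightarrow{\ \sim\ }\lim_{M\in\cP^{\mathrm{op}}}\Hk(W_M)
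\]
of $\infty$-categories of Hecke systems. Its inverse is the monoidal colimit. The same holds for the parahoric version.
\item Suppose that $\V$ has $m$-truncated mapping spaces. If $r\ge m+2$, then every Hecke system on $W$ is the monoidal colimit of its pieces with $|M|\le r$. If $r\ge m+3$, then every compatible family given for $|M|\le r$ extends uniquely to $W$.
\item For every $m\ge0$, both bounds in (ii) are optimal.
\end{enumerate}
\end{thm*}

The formula of Tao and Travkin corresponds to full faithfulness in (i). Essential surjectivity is a Poincar\'e--Birkhoff--Witt statement: amalgamating finite type Hecke categories neither collapses them nor creates extra strata (Corollary~\ref{pbw}). The parahoric version presents the $2$-category of all the categories $\Sh(P_I\bs G/P_J)$, which includes the spherical Hecke category, and it allows integral and modular coefficients (Theorem~\ref{parahoric}).

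\subsection{A recursion for monoidal colimits}
Without an ambient category to compare against, we must compute the colimit itself. We filter each piece by length and form the colimit $B$ of the filtered algebras $A^M$. Write a bar for the part of positive degree. Then
\[
\bar B\simeq\colim_M B\otimes_{A^M}\bar A^M .
\]
In degree $n$, the right side involves $B$ only in degrees $<n$, so this formula is a recursion. If $B$ has the expected cells in degrees $<n$, then the $M$-th term has a new cell at $w$ exactly when $M$ contains a right descent of $w$. These $M$ form a contractible poset, so one cell is attached at $w$. If only $|M|\le r$ is allowed, the poset has the homotopy type of a skeleton of a simplex. Its connectivity gives the bounds in (ii).

\subsection{Outline}
\begin{itemize}
\item In Section~\ref{s-cells}, we set up cells and prove the recursion.
\item In Section~\ref{s-cosets}, we prove the facts we need about double cosets.
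\item In Section~\ref{s-main}, we prove the main theorem.
\item In Section~\ref{s-hecke}, we apply it to sheaves and to Soergel bimodules.
\end{itemize}

\subsection{Notations and conventions}
We use $\infty$-categories as in~\cite{HA}, and usually drop the prefix. A monoidal category is \emph{cocomplete} if it has small colimits and $\otimes$ preserves them in each variable. Its algebras then have small colimits. We fix such a category $\V$. An \emph{ideal} of a poset is a downward closed subset. A space or poset is \emph{$m$-connected} if its $m$-truncation is a point. The longest element of $W_I$ is $w_I$, and $D(w)$ is the right descent set of $w$, which is always of finite type.

\subsection{Related work}
Filtering by length is the strategy of~\cite{TT}, and Lemma~\ref{recoll} abstracts the blow-up lemma of~\cite[\S4.4]{TT}. The contractible poset attached to a descent set is classical~\cite{Davis}. It is also the key to~\cite{LNVY}, where it is used to compare module categories over a given ambient category. That paper proves a Morita version for disconnected groups as well, which we do not pursue. Our calculus of double cosets is that of Elias and Ko~\cite{EK}.

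Two known phenomena are low-degree models for (ii). Flatness of deformations of Coxeter group algebras is governed by rank three~\cite{ER}, and the relations of Soergel calculus have rank at most three~\cite{EW}.

\subsection{Applications}
Elias~\cite[\S1.6]{El} conjectured that there is a monoidal \emph{flattening} functor from extended affine type A Soergel bimodules to complexes of finite type A Soergel bimodules, and that it extends to complexes. Mackaay, Miemietz and Vaz~\cite{MMV1} constructed the functor, with values in the triangulated homotopy category, and left the extension problem open; see also~\cite{EH,MMV2}. We prove that the extension exists, as a monoidal functor of stable $\infty$-categories, and is unique (Corollary~\ref{flat}). This uses only the Iwahori-level colimit formula for Soergel bimodules, together with a vanishing of negative Ext groups on each finite type piece. Such vanishing is also the source of coherence in~\cite{LMRSW}.

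Finding the higher homotopies for a functor from the affine to the finite Hecke category is the problem raised in~\cite[\S1.7]{TT}. We solve it in the Soergel model. We do not compare the result with Tolmachov's sheaf-theoretic functor~\cite{To}.

\section{Cells and colimits of algebras}\label{s-cells}

\subsection{Cells}

\subsubsection{Arrows}\label{arrows}
Call a morphism between arrows of $\V$ \emph{cocartesian} if it is a pushout square. Write $\alpha\pp\beta$ for the pushout-product of two arrows. The following facts are consequences of the pasting law.
\begin{enumerate}[label=(C\arabic*)]
\item Cocartesian morphisms are stable under finite and sequential composition, cobase change, and $\pp$ with a fixed arrow. If $f$ and $g\circ f$ are cocartesian, so is $g$.
\item A morphism out of an invertible arrow is cocartesian if and only if its target is invertible. A cocartesian morphism which is an equivalence on sources is an equivalence.
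\item Let $c=(U'\to U)$ and $\theta$ be arrows, and let $U'\otimes\theta\to\alpha$ be a morphism to an invertible arrow. Then $c\pp\theta\to\alpha\sqcup_{U'\otimes\theta}(U\otimes\theta)$ is cocartesian.
\end{enumerate}

\subsubsection{Diagrams}
Let $P$ be a poset whose principal ideals are finite, and let $Y:P\to\V$. For an ideal $Z$, put $Y[Z]:=\colim_ZY$. The \emph{boundary} and \emph{cell} of $Y$ at $p$ are
\[
\partial_pY:=Y[\{q:q<p\}],\qquad c_pY:=(\partial_pY\to Y(p)).
\]
If $p$ is maximal in $Z$, then $c_pY\to(Y[Z\smallsetminus p]\to Y[Z])$ is cocartesian. By induction, a map of diagrams which is cocartesian on all cells is an equivalence. The cell of an external tensor product $Y\boxtimes Y'$ at $(p,q)$ is $c_pY\pp c_qY'$.

\begin{lem}\label{cellular}
Let $\phi:P\to Q$ be a monotone map of finite posets, and let $Y\to Y'\circ\phi$ be a map of diagrams. Let $P_0\subseteq P$ and $Q_0\subseteq Q$ be ideals such that $\phi(P_0)\subseteq Q_0$ and $\phi$ induces a bijection $P\smallsetminus P_0\to Q\smallsetminus Q_0$. Suppose that $c_pY\to c_{\phi(p)}Y'$ is cocartesian for all $p\notin P_0$. Then so is
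\[
(Y[P_0]\to Y[P])\to(Y'[Q_0]\to Y'[Q]).
\]
\end{lem}
\begin{proof}
Choose ideals $Q_0\subset Q_1\subset\dots\subset Q$ which grow by one element at a time. The ideals $P_i:=\phi^{-1}(Q_i)$ also grow by one element, say $p_i$. The arrows $Y[P_{i-1}]\to Y[P_i]$ and $Y'[Q_{i-1}]\to Y'[Q_i]$ receive compatible cocartesian morphisms from $c_{p_i}Y$. By (C1), the morphism between them is cocartesian. Now paste these squares.
\end{proof}

\subsection{Convolution}\label{conv}
An \emph{ordered category} $\Pi$ is an ordinary category with a finite set $X$ of objects, together with partial orders on the sets $\Pi(I,J)$ for which composition is monotone. We write $p*q$ for the composite of $p\in\Pi(I,J)$ and $q\in\Pi(J,L)$, and $e_I$ for the identities. We also write $\Pi$ for the poset of all morphisms. The category $\V^\Pi:=\Fun(\Pi,\V)$ is cocomplete monoidal under Day convolution:
\[
(Y\otimes Y')(r)=\colim_{p*q\preceq r}Y(p)\otimes Y'(q).
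\]
A monotone functor $f$ which is the identity on objects induces a monoidal left Kan extension $f_!$, with lax monoidal right adjoint $f^*$. These give an adjunction on algebras.

Collapsing each $\Pi(I,J)$ to a point gives the functor $\Tot$, with $\Tot(A)(I,J)=A[\Pi(I,J)]$. It sends algebras to $\V$-enriched categories with object set $X$, and it preserves colimits of algebras. If $X$ is a point, then $\Tot(A)$ is an algebra in $\V$.

A family of algebras $E=(E_I)_{I\in X}$ gives an algebra in $\V^\Pi$, by left Kan extension from the identities. A bimodule over it is a functor sending $\Pi(I,J)$ to $(E_I,E_J)$-bimodules. Bimodules are convolved by the formula above, with $\otimes$ taken over the $E_J$ at the middle object. Algebras in bimodules are algebras under $E$~\cite[Cor.~3.4.1.7]{HA}. So colimits of algebras over contractible posets may be computed in bimodules.

\subsection{The recursion}\label{ss-rec}
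Let $\Lambda$ be an ordered category with a monotone additive function $\deg:\Lambda\to\mathbb Z_{\ge0}$ which vanishes exactly on the identities. Work in the monoidal category of $E$-bimodules in $\V^\Lambda$, with unit $\one$.

Call an object \emph{positive} if its values in degree $0$ are initial. The positive objects form a two-sided tensor ideal. Their inclusion has a right adjoint $Y\mapsto\bar Y$, which replaces the values in degree $0$ by initial objects and preserves colimits. In particular, $\bar A$ is an $A$-bimodule for any algebra $A$. Call $A$ \emph{connected} if $\one\to A$ is an equivalence in degree $0$.

\begin{prop}\label{rec}
Let $K$ be a contractible poset, and let $(A^M)_{M\in K}$ be a diagram of connected algebras with colimit $B$. Then $B$ is connected, and multiplication gives an equivalence
\[
\colim_{M\in K}B\otimes_{A^M}\bar A^M\xrightarrow{\ \sim\ }\bar B .
\]
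\end{prop}
\begin{proof}
Restriction to degree $0$ is monoidal and preserves colimits, so $B$ is connected.

The functor $A\mapsto\bar A$ from connected algebras to positive objects is conservative and preserves sifted colimits. Its left adjoint is the free algebra functor $T$. So it is monadic, and the bar resolution writes our diagram as a geometric realization of diagrams of the form $M\mapsto T(V^M)$, where $M\mapsto V^M$ is a diagram of positive objects. Both sides of the formula commute with geometric realizations of diagrams. Hence we may assume $A^M=T(V^M)$, so that $B=T(\colim V^M)$.

For $A=T(V)$ with $V$ positive, we have $A=\one\sqcup(A\otimes V)$. Therefore
\[
\bar A=\bar\one\sqcup(A\otimes V),\qquad A\otimes\bar\one=\bar\one\sqcup(A\otimes V\otimes\bar\one).
\]
It follows that the square of left $A$-modules
\[
\begin{tikzcd}
A\otimes V\otimes\bar\one\ar[r]\ar[d]&A\otimes V\ar[d]\\
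A\otimes\bar\one\ar[r]&\bar A
\end{tikzcd}
\]
is a pushout, naturally in $V$. Take $V=V^M$, apply $B\otimes_{A^M}-$, and pass to the colimit over $K$. Since $K$ is contractible, we obtain the same pushout for $V=\colim V^M$, whose value is $\bar B$.
\end{proof}

\section{Double cosets}\label{s-cosets}

\subsection{The category of double cosets}
Fix a nonempty set $X\subseteq\cP$ of \emph{levels}, such that $L\in X$ whenever $L\subseteq S$ is conjugate to a subset of a member of $X$. The main cases are the \emph{Iwahori case} $X=\{\emptyset\}$ and the \emph{parahoric case} $X=\cP$.

For $I,J\in X$, put $\Pi(I,J):=W_I\bs W/W_J$. Each double coset $p$ has a least element $\ul p$ and a greatest element $\bar p$. We make $\Pi$ an ordered category with a length function by setting
\[
p\preceq q\iff\bar p\preceq\bar q,\qquad \overline{p*q}=\bar p*\bar q,\qquad \len p=2\ell(\bar p)-\ell(w_I)-\ell(w_J).
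\]
The identity is $e_I=W_I$. Length is strictly monotone, and it vanishes exactly on the identities. It is also subadditive. Indeed, if $J$ is the middle level and $\bar q=w_Jy$ with lengths adding, then $\bar p*\bar q=\bar p*y$, which gives $\len{p*q}\le\len p+\len q$. In the Iwahori case, $\Pi$ is the Demazure monoid and $\len w=2\ell(w)$.

For $M\in\cP$, let $\Pi_M$ consist of all the identities, together with those $p\in\Pi(I,J)$ for which $I,J\subseteq M$ and $p\subseteq W_M$. It is a subcategory and an ideal.

\subsection{Parabolic factorization}
Call $x\in\Pi(I,J)$ \emph{$M$-minimal} if one of the following holds:
\begin{itemize}
\item $J\not\subseteq M$.
\item $\ul x$ is the least element of $W_I\ul xW_M$, and $J=M\cap\ul x^{-1}I\ul x$.
\end{itemize}
An \emph{$M$-pair} is a composable pair $(x,v)$ with $x$ $M$-minimal and $v\in\Pi_M$. Identities are $M$-minimal.

\begin{lem}\label{factor}
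\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Every $p\in\Pi$ equals $x*v$ for a unique $M$-pair $(x,v)$, and $\len p=\len x+\len v$.
\item The $M$-minimal elements can be listed as $x_1,x_2,\dots$ so that each $Z_k:=\bigcup_{i\le k}x_i*\Pi_M$ is an ideal.
\item Let $M\subseteq M'$, let $(x,v)$ be an $M$-pair, and write $x=x'*u$ for an $M'$-pair $(x',u)$. Then $(u,v)$ is an $M$-pair and $(x',u*v)$ is an $M'$-pair.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $p\in\Pi(I,J)$. If $J\not\subseteq M$, the only choice is $(p,e_J)$. Otherwise, let $d$ be the least element of $W_I\ul pW_M$, and put $L:=M\cap d^{-1}Id\in X$. The only possible $x$ is $W_IdW_L=W_Id\in\Pi(I,L)$.

We use the theorems of Kilmoyer and Howlett, recalled in~\cite[\S2]{EK}. They say that $W_M\cap d^{-1}W_Id=W_L$, and that each element of $W_IdW_M$ is uniquely a product $ady$, with $a\in W_I$ and with $y\in W_M$ least in $W_Ly$, and lengths add in this product. So $v\mapsto W_Idv$ is a bijection from $W_L\bs W_M/W_J$ to $W_I\bs W_IdW_M/W_J$. If $\bar v=w_Ly$, then the greatest element of $W_Idv$ is $w_Idy=\bar x*\bar v$. Thus the bijection is $v\mapsto x*v$, and the formula for lengths follows.

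(ii) List the elements $x$ in order of weakly increasing $\ell(\ul x)$. Suppose $p'\preceq p$, with $M$-minimal factors $x'$ and $x$. Passing to the least element of a double coset preserves the Bruhat order, so $\ul x'\preceq\ul x$. Equality forces $x'=x$.

(iii) Only the $M$-minimality of $u$ needs proof. Write $u=y*v_1$ and $x'*y=x''*v_2$ for $M$-pairs $(y,v_1)$ and $(x'',v_2)$. Then $x=x''*(v_2*v_1)$, so $x''=x$ by uniqueness. On the other hand, $\len{x''}\le\len{x'}+\len y=\len x-\len{v_1}$. Hence $v_1$ is an identity.
\end{proof}

\subsection{Contractibility}
Let $\cP_p$ be the set of $M\in\cP$ for which $p$ is not $M$-minimal. Let $\cP_{\le r}$ be the set of $M\in\cP$ with $|M|\le r$.

\begin{prop}\label{contr}
If $p$ is not an identity, then $\cP_p$ is upward closed and contractible. In the Iwahori case, $\cP_p\cap\cP_{\le r}$ is $(r-2)$-connected for $r\ge2$.
\end{prop}
\begin{proof}
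Let $p\in\Pi(I,J)$ and $d:=\ul p$. If $J\not\subseteq d^{-1}Id$, then $\cP_p=\{M:M\supseteq J\}$, which has a least element.

Otherwise $\bar p=w_Id$. By Deodhar's lemma, a simple reflection $s$ lies in $D:=D(\bar p)$ if and only if $ds\prec d$ or $dsd^{-1}\in I$. So, for $M\supseteq J$, the element $p$ is $M$-minimal if and only if $M\cap D=J$. Therefore
\[
\cP_p=\{M\in\cP:M\cap D\supsetneq J\}.
\]
The map $M\mapsto M\cap D$ is a deformation retraction onto $\{M:J\subsetneq M\subseteq D\}$. This poset has a greatest element unless $D=J$. If $D=J$, then $d$ has no right descent, so $d=e$ and $I=J$, and $p$ is an identity.

In the Iwahori case, the same map retracts $\cP_p\cap\cP_{\le r}$ onto the poset of faces of the $(r-1)$-skeleton of the simplex with vertex set $D$.
\end{proof}

\section{The gluing theorem}\label{s-main}

\subsection{Statement}
Let $A$ be an algebra in $\V^\Pi$. For an $M$-pair $(x,v)$ with middle level $L$, multiplication gives a morphism
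\begin{equation}\label{hecke}
c_xA\pp_{A(e_L)}c_vA\to c_{x*v}A ,
\end{equation}
because $\len{x'*v'}<\len{x*v}$ whenever $(x',v')\prec(x,v)$. We call $A$ a \emph{Hecke system} if \eqref{hecke} is cocartesian for all $M\in\cP$ and all $M$-pairs. Hecke systems on $\Pi_{M'}$ are defined in the same way, using the $M$-pairs in $\Pi_{M'}$ with $M\subseteq M'$. We write $\Hk(-)$ for the full subcategories of algebras so obtained.

In the Iwahori case, suppose that \eqref{hecke} is cocartesian for the pairs $(x,s)$ with $s\in S$ and $xs\succ x$. By (C1) and induction on $\ell(v)$, it is then cocartesian whenever $\ell(xv)=\ell(x)+\ell(v)$. So we recover the definition in the introduction, and it suffices to check singletons $M$.

For $K=\cP$ or $K=\cP_{\le r}$, restriction from algebras on $\Pi$ to compatible families of algebras $(A^M)_{M\in K}$ on the $\Pi_M$ has a left adjoint. It extends each $A^M$ to $\Pi$ by left Kan extension, which we do not indicate in the notation, and takes $\colim_{M\in K}A^M$.

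\begin{thm}\label{main}
Consider the restriction functor
\[
\rho_K:\Hk(\Pi)\to\lim_{M\in K^{\mathrm{op}}}\Hk(\Pi_M).
\]
\begin{enumerate}[label=(\roman*)]
\item If $K=\cP$, then $\rho_K$ is an equivalence, with inverse $(A^M)\mapsto\colim_MA^M$.
\item Suppose that $X=\{\emptyset\}$, $K=\cP_{\le r}$, and $\V$ has $m$-truncated mapping spaces, where $m\ge0$. If $r\ge m+2$, then $\colim_{M\in K}A|_{\Pi_M}\simeq A$ for every Hecke system $A$. If $r\ge m+3$, then $\rho_K$ is an equivalence.
\item For every $m\ge 0$, there are $W$ and $\V$ for which the first assertion of (ii) fails with $r=m+1$, and there are $W$ and $\V$ for which the second fails with $r=m+2$.
\end{enumerate}
The colimit formulas in (i) and (ii) remain valid after applying $\Tot$.
\end{thm}

The last sentence follows from~\ref{conv}. We prove (i) and (ii) in~\ref{ss-proof}, and (iii) in~\ref{ss-opt}.

\subsection{Computing the colimit}\label{ss-proof}

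\subsubsection{Filtration by length}
Fix a compatible family of Hecke systems $(A^M)_{M\in K}$. For the first assertion of (ii), assume that it is the restriction of a Hecke system $A$. Put $E_I:=A^\emptyset(e_I)$. The poset $K$ has a least element, so we may work with $E$-bimodules throughout. From now on, $\otimes$ and $\pp$ are taken over $E$.

Let $\Lambda$ be the ordered category of pairs $(n,p)$ with $n\ge\len p$. Order and composition are componentwise, and $\deg(n,p)=n$. The projection $\pi:\Lambda\to\Pi$ has the left adjoint $\sigma(p)=(\len p,p)$ as a map of posets. So $\pi^*=\sigma_!$ and $\pi_!\pi^*\simeq\mathrm{id}$. Define connected algebras
\[
\wh A^M:=\pi^*A^M,\qquad \wh B:=\colim_{M\in K}\wh A^M,
\]
and put $B(p):=\wh B(\sigma(p))$. We prove the following by induction on $n$.
\begin{itemize}
\item[$(a_n)$] If $\len p<n$, then $\wh B(n-1,p)\to\wh B(n,p)$ is an equivalence.
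\item[$(b_n)$] If $M\in K$ and $(x,v)$ is an $M$-pair with $\len{x*v}=n$, then $c_xB\pp c_vA^M\to c_{x*v}B$ is cocartesian.
\item[$(c_n)$] If $A$ is given, then $B(p)\to A(p)$ is an equivalence for $\len p=n$.
\end{itemize}
The statements $(a_i)$ for $i\le n$ identify $\wh B$ with $\pi^*B$ in degrees $\le n$, and this defines the morphism in $(b_n)$. Note that $(b_n)$ is automatic when $v$ is an identity.

The case $n=0$ holds because $\wh B$ is connected. Fix $n>0$, and assume the statements for all smaller indices.

\subsubsection{Decomposition as a module}\label{module}
Fix $M\in K$, and abbreviate $R:=\wh A^M$. Take the ideals $Z_k$ of Lemma~\ref{factor}(ii), with $Z_0=\emptyset$. Let $N_k$ be the left Kan extension of the restriction of $\wh B$ to $\pi^{-1}(Z_k)$. The objects which are left Kan extended from $\pi^{-1}(Z_k)$ form a coreflective subcategory. It is stable under $-\otimes R$, because $Z_k*\Pi_M\subseteq Z_k$. So the $N_k$ are right $R$-modules, and $\wh B=\colim_kN_k$.

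Put $x:=x_k$. Write $\langle U\rangle$ for the left Kan extension of a bimodule $U$ from the point $\sigma(x)$. With $U':=N_{k-1}(\sigma(x))$ and $U:=N_k(\sigma(x))$, we get a square of right $R$-modules
\begin{equation}\label{attach}
\begin{tikzcd}
\langle U'\rangle\otimes R\ar[r]\ar[d]&\langle U\rangle\otimes R\ar[d]\\
N_{k-1}\ar[r]&N_k .
\end{tikzcd}
\end{equation}
We claim that it is a pushout in degrees $<n$. If $\len x\ge n$, both rows are equivalences in these degrees. Suppose that $\len x<n$. Every $y\prec x$ is shorter than $x$, so it lies in $Z_{k-1}$. Hence $(U'\to U)=c_xB$.

Evaluate \eqref{attach} at $(i,q)$ with $i<n$. Put $V_q:=\{v\in\Pi_M:x*v\preceq q\}$. Since $R=\sigma_!A^M$ and $\sigma(x)*\sigma(v)=\sigma(x*v)$, we obtain
\[
\begin{tikzcd}
\partial_xB\otimes A^M[V_q]\ar[r]\ar[d]&B(x)\otimes A^M[V_q]\ar[d]\\
B[Z_{k-1}\cap\{\preceq q\}]\ar[r]&B[Z_k\cap\{\preceq q\}].
\end{tikzcd}
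\]
Apply Lemma~\ref{cellular} to the multiplication map $\{\preceq x\}\times V_q\to Z_k\cap\{\preceq q\}$, with the ideals $\{\prec x\}\times V_q$ and $Z_{k-1}\cap\{\preceq q\}$. The required bijection is Lemma~\ref{factor}(i), and the condition on cells is $(b_j)$ for $j<n$. This proves the claim.

\subsubsection{One term of the recursion}\label{term}
Fix also $p$ with $\len p\le n$. For a right $R$-module $N$, define the arrow
\[
\Theta(N):=\big((N\otimes\bar\one)(n,p)\to(N\otimes_R\bar R)(n,p)\big).
\]
The functor $\Theta$ preserves colimits. Since $\bar\one$ and $\bar R$ are positive, it inverts every map which is an equivalence in degrees $<n$. Therefore it sends \eqref{attach} to a pushout of arrows.

We compute $\Theta$ on the top row of \eqref{attach}. If $\len x\ge n$, we get identity arrows of initial objects. If $\len x<n$, then
\[
\Theta(\langle U\rangle\otimes R)=U\otimes\theta,\qquad\theta:=(A^M[V'_p]\to A^M[V_p]),
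\]
and likewise for $U'$, where $V'_p:=\{v\in V_p:\len x+\len v<n\}$. For the source, this holds because $\bar\one$ is left Kan extended from the elements $(1,e_J)$. The target is computed by a colimit of $\bar R$ over the $\nu$ with $\sigma(x)*\nu\le(n,p)$. Those $\nu$ of degree exactly $n-\len x>0$ are cofinal, so $\bar R$ may be replaced by $R$.

We have $V'_p=V_p$ unless $\len p=n$ and $p=x*v$ for some $v\in\Pi_M$. In that case $v$ is not an identity, $V_p=V'_p\sqcup\{v\}$, and $c_vA^M\to\theta$ is cocartesian. This happens for at most one $k$. For every other $k$, the morphism $\Theta(N_{k-1})\to\Theta(N_k)$ is a cobase change of a morphism between invertible arrows, so it is cocartesian. At the exceptional $k$, the arrow $\Theta(N_{k-1})$ is therefore invertible, and (C3) applies.

Write $\Theta_M:=\Theta(\wh B)$ and $K_p:=K\cap\cP_p$. We have shown:
\begin{itemize}
\item If $\len p<n$ or $M\notin K_p$, then $\Theta_M$ is invertible.
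\item If $\len p=n$ and $M\in K_p$, let $(x,v)$ be the $M$-pair with $p=x*v$. Then the morphism $c_xB\pp c_vA^M\to\Theta_M$ induced by $\wh B\otimes\bar R\to\wh B\otimes_R\bar R$ is cocartesian.
\end{itemize}

\subsubsection{The inductive step}
The source $(\wh B\otimes\bar\one)(n,p)$ of $\Theta_M$ does not depend on $M$. It equals $\wh B(n-1,p)$ if $\len p<n$, and $\partial_pB$ if $\len p=n$. By Proposition~\ref{rec}, $\colim_{M\in K}\Theta_M$ is the natural arrow from this object to $\wh B(n,p)$. For $\len p<n$, this proves $(a_n)$.

Let $\len p=n$. Regard $M\mapsto\Theta_M$ as a diagram in $\V_{\partial_pB/}$. Its values are initial outside the upward closed subset $K_p$, so it is left Kan extended from $K_p$. Thus
\begin{equation}\label{local}
c_pB\simeq\colim_{M\in K_p}\Theta_M\quad\text{in }\V_{\partial_pB/}.
\end{equation}
The transition maps in \eqref{local} are equivalences. To see this, take $M\subseteq M'$ in $K_p$, and use the notation of Lemma~\ref{factor}(iii). Since the tensor product over $\wh A^{M'}$ is balanced, the following diagram commutes:
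\[
\begin{tikzcd}
c_{x'}B\pp c_uA^{M'}\pp c_vA^M\ar[r]\ar[d]&c_xB\pp c_vA^M\ar[r]&\Theta_M\ar[d]\\
c_{x'}B\pp c_{u*v}A^{M'}\ar[rr]&&\Theta_{M'}.
\end{tikzcd}
\]
The first upper morphism is cocartesian by $(b_{\len x})$, as $\len x<n$. The left one is cocartesian because $A^{M'}$ is a Hecke system extending $A^M$. The other two horizontal ones are cocartesian by~\ref{term}. By (C1) and (C2), $\Theta_M\to\Theta_{M'}$ is an equivalence.

We now show that $\Theta_M\to c_pB$ is an equivalence for each $M\in K_p$, using Proposition~\ref{contr}. Together with~\ref{term}, this gives $(b_n)$.
\begin{itemize}
\item If $K=\cP$, then $K_p$ is contractible, and we are done.
\item In the setting of (ii), $K_p$ is $m$-connected. Mapping spaces in $\V_{\partial_pB/}$ are $m$-truncated, so the colimit of a constant diagram on $K_p$ is its value. It remains to see that our diagram is constant.
\begin{itemize}
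\item If $r\ge m+3$, then $K_p$ is $(m+1)$-connected. The diagram factors through the core of $\V_{\partial_pB/}$, which is $(m+1)$-truncated, so it is constant.
\item If $A$ is given, the diagram maps to the constant diagram $c_pA$. By $(c_j)$ for $j<n$, we have $\partial_pB\simeq\partial_pA$ and $c_xB\simeq c_xA$. By~\ref{term} and (C1), each $\Theta_M\to c_pA$ is cocartesian, so it is an equivalence by (C2). This also proves $(c_n)$.
\end{itemize}
\end{itemize}

\subsubsection{Conclusion}
The statements $(a_n)$ give $\wh B\simeq\pi^*B$, so $B\simeq\pi_!\wh B\simeq\colim_MA^M$. The statements $(c_n)$ give the first assertion of (ii).

Taking $x$ to be an identity in $(b_n)$ shows that $A^M\to B|_{\Pi_M}$ is cocartesian on all cells. So it is an equivalence. Now $(b_n)$ says that $B$ is a Hecke system; in case (ii) we use that it suffices to check singletons. Thus $\rho_K$ has a left adjoint with invertible unit.

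Finally, $\rho_K$ is conservative. Every nonidentity $p$ is $x*v$ for an $M$-pair with $M\in K$ and $\len x<\len p$, because $K_p$ is nonempty. By \eqref{hecke} and induction on length, a map of Hecke systems which is invertible on each $\Pi_M$ is invertible on all cells. So $\rho_K$ is an equivalence. This proves (i) and (ii).\qed

\subsection{Optimality}\label{ss-opt}
Let $W=(\mathbb Z/2)^k$ and $r=k-1$, so that $K$ consists of the proper subsets of $S$. The sets $A(w):=\{v:v\preceq w\}$, with the group law, form a Hecke system in spaces. Each cell adds one point, and $\Tot(A)=W$. The Coxeter complex of $W$ is a sphere, so
\[
Y:=\colim_{M\in K}BW_M\simeq(S^{k-1})_{hW},
\]
and the colimit of the monoids $W_M$ is $\Omega Y$.

Take $k=m+2$, and let $\V$ be the category of $m$-truncated spaces. The colimit becomes $\tau_{\le m}\Omega Y$. This is the infinite dihedral group if $m=0$, and it has $\pi_m=\mathbb Z$ if $m>0$. So it differs from $W$, and the first bound is optimal.

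Take $k=m+3$ and $\Gamma:=\tau_{\le m+1}\Omega Y$, so that $\pi_0\Gamma=W$. Let $\V$ be the category of $m$-truncated objects of $\mathsf{Spaces}_{/\Gamma}$, with truncated Day convolution. Every set mapping to $\Gamma$ is such an object. The maps $W_M\to\Gamma$ therefore lift the systems $A|_{W_M}$ to a compatible family in $\V$.

Suppose that this family extends to a Hecke system on $W$. By \eqref{hecke}, its cell at $w$ adds one point, lying over the component $w$ of $\Gamma$. So its total algebra is a discrete monoid which splits $\Gamma\to W$. This gives a section of $\tau_{\le k-1}Y\to BW$. The obstruction to such a section is the twisted Euler class of the reflection representation. Its reduction modulo $2$ is $t_1\cdots t_k\in H^*(W,\mathbb F_2)=\mathbb F_2[t_1,\dots,t_k]$, which is nonzero. So the second bound is optimal.\qed

\section{Hecke categories}\label{s-hecke}

\subsection{Stratified categories}
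Let $\V$ be the category of presentable stable categories, or of DG-categories. A \emph{closed embedding} is a fully faithful functor $i_*:\cZ\to\cC$ with adjoints $i^*\dashv i_*\dashv i^!$ which preserve colimits. For bimodule categories, we also require the adjoints to be linear. This is automatic if the acting categories are generated under colimits by invertible objects. The quotient $j^*:\cC\to\mathcal U$ then has adjoints $j_!$ and $j_*$, whose images are the left and right orthogonals of $\cZ$.

\begin{lem}\label{recoll}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item A morphism $f$ from a closed embedding $\cZ\to\cC$ to an arrow $\cZ'\to\cC'$ is cocartesian if and only if the latter is a closed embedding and $f$ is an equivalence on left orthogonals which preserves right orthogonals.
\item The pushout-product of two closed embeddings is a closed embedding. Its functors $j_!$ and $j_*$ are the tensor products of those of the factors.
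\end{enumerate}
\end{lem}
\begin{proof}
(i) Put $\varphi:=i^*j_*$. The category $\cC$ is glued along $\varphi$: it is the category of triples $(z,u,z\to\varphi u)$, via $c\simeq i_*i^*c\times_{i_*\varphi j^*c}j_*j^*c$. So a colimit-preserving functor out of $\cC$ amounts to functors $F$ on $\cZ$ and $F'$ on $\mathcal U$, together with a transformation $F'\to F\varphi$. It follows that the pushout along $f_0:\cZ\to\cZ'$ is the category glued along $f_0\varphi$. The stated conditions say that $f$ identifies the quotients and commutes with $j_!$ and $j_*$, hence with $i^*$. This means exactly that $\cC'$ is glued along $f_0\varphi$ and that $f$ is the induced functor.

(ii) Tensor products preserve linear adjunctions and their invertible units and counits. So the kernel $\mathcal K$ of $j^*\otimes j^*:\cC_1\otimes\cC_2\to\mathcal U_1\otimes\mathcal U_2$ is closed, with the stated functors. Applying (i) to $(\cZ_1\otimes\cZ_2\to\cZ_1\otimes\cC_2)\to(\cC_1\otimes\cZ_2\to\mathcal K)$ identifies $\mathcal K$ with the source of the pushout-product.
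\end{proof}

\subsubsection{Axioms}
Let $\cH$ be a $\V$-enriched category with object set $X$ and composition $\star$. Suppose that each $\cH(I,J)$ is the colimit of an increasing family of full subcategories $\cH[Z]$, indexed by the finite ideals $Z\subseteq\Pi(I,J)$, with $\cH[\emptyset]=0$. Put $E_I:=\cH[\{e_I\}]$. We call $\cH$ a \emph{Hecke category} if the following hold.
\begin{enumerate}[label=(H\arabic*)]
\item $E_I$ contains the unit, and $\cH[\preceq p]\star\cH[\preceq q]\subseteq\cH[\preceq p*q]$.
\item If $p$ is maximal in $Z$, then $\cH[Z\smallsetminus p]\to\cH[Z]$ is a closed embedding of bimodules. Its left and right orthogonals $\cH_p^!$ and $\cH_p^*$ do not depend on $Z$.
\item For every $M$-pair $(x,v)$ with middle level $L$, convolution gives an equivalence $\cH_x^!\otimes_{E_L}\cH_v^!\to\cH^!_{x*v}$, and $\cH_x^*\star\cH_v^*\subseteq\cH^*_{x*v}$.
\end{enumerate}
The definition for $\Pi_M$ is the same. We write $\cH_M$ for the part of $\cH$ supported on $\Pi_M$. In the Iwahori case, these conditions are close to the axioms of~\cite[\S1.2]{LNVY}.

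\begin{cor}\label{pbw}
Every Hecke category $\cH$ satisfies $\cH\simeq\colim_{M\in\cP}\cH_M$, in $\V$-enriched categories with object set $X$. Conversely, the colimit of any compatible family of Hecke categories $\cH_M$ on the $\Pi_M$ is a Hecke category, and its part supported on $\Pi_M$ is $\cH_M$.
\end{cor}
\begin{proof}
Given $\cH$, condition (H1) makes $A(p):=\cH[\preceq p]$ an algebra in $\V^\Pi$; no further coherence is needed for full subcategories. By (H2), Lemma~\ref{recoll}(i) and induction on $|Z|$, we have $A[Z]\simeq\cH[Z]$. By (H3) and Lemma~\ref{recoll}, $A$ is a Hecke system whose cells are closed embeddings. Conversely, the same lemma shows that $\Tot(A)$ is a Hecke category for any such $A$, with $\cH[Z]:=A[Z]$.

By \eqref{hecke}, Lemma~\ref{recoll} and induction on length, all cells of a Hecke system are closed embeddings as soon as its cells on the $\Pi_M$ are. Both assertions now follow from Theorem~\ref{main}(i).
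\end{proof}

\subsection{Parahoric Hecke categories}
Let $G$ be a Kac--Moody group, or the loop group of a simply-connected semisimple group, over an algebraically closed field. Let $\Sh$ denote one of the following:
\begin{itemize}
\item $\mathcal D$-modules, in characteristic zero.
\item The ind-completion of bounded constructible complexes. The coefficients are $\mathbb Z$ or a field in the analytic topology, and $\mathbb F_\ell$, $\mathbb Z_\ell$ or $\mathbb Q_\ell$ in the \'etale topology, with $\ell$ invertible in the ground field.
\end{itemize}
Take $X=\cP$, and let $\cH(I,J):=\Sh(P_I\bs G/P_J)$ with the usual convolution; see~\cite[\S4.1]{TT} and~\cite{Zhu} for its construction. Then $\cH_M(I,J)=\Sh(P_I\bs P_M/P_J)$ for $I,J\subseteq M$. The only other nonzero entries of $\cH_M$ are the diagonal ones $E_I=\Sh(BP_I)$.

\begin{thm}\label{parahoric}
We have $\cH\simeq\colim_{M\in\cP}\cH_M$.
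\end{thm}
\begin{proof}
The orbits in $P_I\bs G/P_J$ are indexed by $\Pi(I,J)$, with closure order $\preceq$. Let $\cH[Z]$ consist of the sheaves supported on $Z$. Condition (H1) holds because orbit closures multiply by the Demazure product. All stabilizers are connected, so the sheaves on an orbit are generated by shifts of the constant sheaf. In particular, $E_I$ is generated by shifts of its unit. So (H2) holds, where $\cH_p^!$ and $\cH_p^*$ consist of the $!$-extensions and $*$-extensions from the orbit $p$.

For (H3), we may assume that $v\in\Pi(L,J)$ is not an identity. Write $x=W_Id$ and $Q:=P_M\cap d^{-1}P_Id$. Since $d$ is least in $W_IdW_M$, a root of the Levi factor of $P_M$ occurs in $Q$ if and only if it is positive or lies in the span of $L$. So $P_L=Q\cdot U_M$, where $U_M$ is the pro-unipotent radical of $P_M$. In particular $Q\subseteq P_L$, so multiplication gives an isomorphism $P_IdP_L\times^{P_L}P_M\to P_IdP_M$. It restricts to an isomorphism
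\[
P_IxP_L\times^{P_L}P_LvP_J\xrightarrow{\ \sim\ }P_I(x*v)P_J .
\]
Convolution is an external product, followed by a smooth pullback and a proper pushforward. So it sends a pair of $!$-extensions from $x$ and $v$ to a $!$-extension from $x*v$, and likewise for $*$-extensions.

The orbit $x$ is the stack $BQ$, and the fiber $P_L/Q$ of $BQ\to BP_L$ is an affine space. Pullback along this map is fully faithful and its image contains the constant sheaf, so $\cH_x^!\simeq E_L$ as a right module. The functor in (H3) then becomes, up to shift, pullback along $Q\bs P_LvP_J/P_J\to P_L\bs P_LvP_J/P_J$. Both stacks are single orbits and the fiber is again $P_L/Q$, so this is an equivalence for the same reason. Now apply Corollary~\ref{pbw}.
\end{proof}

\subsection{Soergel categories}\label{ss-soergel}
Return to the Iwahori case. Let $\Add$ be the presentably symmetric monoidal category of small idempotent complete additive $\infty$-categories. For $\cA\in\Add$, let $\St(\cA)$ be the category of additive functors from $\cA^{\mathrm{op}}$ to spectra. We use the following facts; see~\cite[\S3]{LMRSW}.
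\begin{itemize}
\item The functor $\St$ is symmetric monoidal and preserves colimits.
\item The compact objects of $\St(\cA)$ form the free idempotent complete stable category on $\cA$. If $\cA$ is an ordinary category, this is the stable category $K^b(\cA)$ of bounded complexes.
\end{itemize}
Moreover, $\St$ is conservative. Indeed, $\cA$ is the heart of a weight structure on the compact objects, and a weight-exact equivalence identifies the hearts~\cite{Bo}.

Fix a realization of $(W,S)$ satisfying the standing assumptions of~\cite{ARV}. Let $\cS$ be the associated Elias--Williamson category~\cite{EW}, completed under direct sums, summands and grading shifts $(n)$. Let $\cS_M$ be the full subcategory generated in this way by the products of the objects $B_s$ with $s\in M$. Write $\Map^\otimes$ for the space of additive monoidal functors.

\begin{thm}\label{soergel}
For every algebra $\cA$ in $\Add$,
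\[
\Map^\otimes(\cS,\cA)\simeq\lim_{M\in\cP^{\mathrm{op}}}\Map^\otimes(\cS_M,\cA).
\]
If $\cA$ has $(m-1)$-truncated mapping spaces, where $m\ge1$, then $\cP$ may be replaced by $\cP_{\le m+2}$.
\end{thm}
\begin{proof}
By~\cite[\S\S5--6]{ARV}, there are objects $\Delta_w,\nabla_w\in K^b(\cS)$ with the following properties.
\begin{itemize}
\item For a finite ideal $Z$, three families generate the same stable subcategory: the $\Delta_w(n)$, the $\nabla_w(n)$, and the shifted Bott--Samelson objects of reduced words for $w$, where $w\in Z$.
\item $\Hom(\Delta_u,\nabla_w(n)[i])=0$ if $u\ne w$.
\item $\Delta_u\star\Delta_v\simeq\Delta_{uv}$ and $\nabla_u\star\nabla_v\simeq\nabla_{uv}$ if lengths add. Also, $\Delta_w$ is invertible, with inverse $\nabla_{w^{-1}}$.
\end{itemize}
Let $\cH:=\St(\cS)$, and let $\cH[Z]$ be generated under colimits by the subcategory in the first bullet. Then $E$ is generated by shifts of the unit. The first two bullets give (H2), with $\cH_w^!=\Delta_w\star E$ and $\cH_w^*=\nabla_w\star E$. The third gives (H3). The category $\cH[\preceq s]$ is generated by $E$ together with either $\Delta_s\star E$ or $\nabla_s\star E$. So $\Delta_w\star\cH[\preceq s]$ is generated by $\cH^!_w$ and $\cH^!_{ws}$, which gives (H1) by induction.

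Put $A(w):=\cS\cap\cH[\preceq w]$. By the first bullet, $\St(A(w))=\cH[\preceq w]$. The properties of $\St$ imply that $A$ is a Hecke system in $\Add$, with $\Tot(A)=\cS$ and $A(w_M)=\cS_M$. Theorem~\ref{main}(i) gives the first assertion.

Under the extra hypothesis, $\cA$ is an $m$-truncated object of $\Add$. Truncation is a monoidal localization, so $\tau_{\le m}A$ is a Hecke system in $\tau_{\le m}\Add$. Apply Theorem~\ref{main}(ii) to it.
\end{proof}

\subsection{The flattening functor}
Let a group $\Omega$ act on $(W,S)$ and on the realization. Let $\wt\cS:=\cS\rtimes\Omega$ be the extended Soergel category. Write $h\cC$ for the homotopy category of $\cC$.

\begin{thm}\label{lift}
Let $\cC$ be a small idempotent complete stable monoidal $\infty$-category, and let $F:\wt\cS\to h\cC$ be an additive monoidal functor. Suppose that
\[
\Hom_{h\cC}(Fa,Fb[-i])=0\qquad\text{for all }M\in\cP,\ a,b\in\cS_M,\ i>0.
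\]
Then the space of exact monoidal functors $K^b(\wt\cS)\to\cC$, equipped with an identification of the induced functor $\wt\cS\to h\cC$ with $F$, is contractible.
\end{thm}
\begin{proof}
For a monoidal subcategory $\cB\subseteq\wt\cS$, let $\Lift(\cB)$ be the fiber of $\Map^\otimes(\cB,\cC)\to\Map^\otimes(\cB,h\cC)$ over $F|_\cB$. By the universal property of $K^b$, the space in question is $\Lift(\wt\cS)$.

Let $\cC_M\subseteq\cC$ be the full subcategory of summands of objects $Fa$ with $a\in\cS_M$. It is monoidal, and every lift of $F|_{\cS_M}$ factors through it. By hypothesis, $\cC_M\to h\cC_M$ is an equivalence. So $\Lift(\cS_M)$ is contractible. Applying Theorem~\ref{soergel} to $\cC$ and to $h\cC$ shows that $\Lift(\cS)\simeq\lim_M\Lift(\cS_M)$ is contractible.

To pass to $\wt\cS$, let $\mathcal M(\cB,\cA)$ be the space of $(\cB,\cA)$-bimodule categories which are free of rank one over $\cA$. This is the homotopy quotient of $\Map^\otimes(\cB,\cA)$ by the group $\cA^\times$ of invertible objects. The hypothesis for $M=\emptyset$ gives $\cC^\times\simeq(h\cC)^\times$. So $\Lift(\cB)$ is also the fiber of $\mathcal M(\cB,\cC)\to\mathcal M(\cB,h\cC)$. A module over a crossed product is an equivariant module, so $\mathcal M(\wt\cS,\cA)\simeq\mathcal M(\cS,\cA)^{h\Omega}$, naturally in $\cA$. Hence $\Lift(\wt\cS)\simeq\Lift(\cS)^{h\Omega}$ is contractible.
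\end{proof}

\subsubsection{Type A}
Let $d\ge3$. Let $W$ be the affine symmetric group with $S=\mathbb Z/d$, with its root realization over $\mathbb C$. Let $\Omega=\mathbb Z$, with generator $\rho$ acting by rotation. Let $\cS_{\mathrm{fin}}$ be the Soergel category of type $A_{d-1}$. The main theorem of~\cite[\S5]{MMV1} provides an additive monoidal functor
\[
\mathcal Ev:\wt\cS\to hK^b(\cS_{\mathrm{fin}})
\]
which commutes with grading shifts, sends $B_i$ to $B_i$ for $1\le i\le d-1$, and sends $\rho$ to a shifted Rouquier complex $T$ of a Coxeter braid. This is the evaluation, or flattening, functor.

\begin{cor}\label{flat}
The functor $\mathcal Ev$ extends to an exact monoidal functor of stable $\infty$-categories
\[
K^b(\wt\cS)\to K^b(\cS_{\mathrm{fin}}),
\]
uniquely up to contractible choice. In particular, it extends to a monoidal triangulated functor between the homotopy categories.
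\end{cor}
\begin{proof}
Every $M\in\cP$ is a proper subset of $\mathbb Z/d$, so it is a rotation of a subset of $\{1,\dots,d-1\}$. Hence $\mathcal Ev(\cS_M)\subseteq T^k\star\cS_{\mathrm{fin}}\star T^{-k}$ for some $k$. Conjugation by $T^k$ is an autoequivalence of $K^b(\cS_{\mathrm{fin}})$, and there are no negative Ext groups between complexes concentrated in degree $0$. So Theorem~\ref{lift} applies.
\end{proof}

\begin{rmk*}
The same proof applies to any $F$ which sends $\cS_M$ to complexes concentrated in degree $0$, for one $M$ in each $\Omega$-orbit of maximal finite type subsets. The parabolic induction functor of~\cite{MMV2}, whose extension to complexes is posed there as a problem, has this form. In that case $W$ is a product of two affine symmetric groups and $\Omega=\mathbb Z^2$.
\end{rmk*}

\end{document}
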